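\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Qee}{{\mathbb Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\str}{str}
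\DeclareMathOperator{\tr}{tr}
\newcommand{\ssec}{\subsection*}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Primitive ideals of solvable Lie superalgebras]{The topology of the primitive spectrum of a solvable Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobson topology on the primitive spectrum of $U(\fg)$, and all inclusions between prime ideals, are determined for every finite dimensional solvable complex Lie superalgebra $\fg$. The points of the spectrum are the even coadjoint orbits, but the topology is not that of the orbit space. In a limit, an orbit is displaced by half-sums of the weights that disappear from its odd tangent space. An explicit formula for the closure of any set is given.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\Cee$, with a fixed finite dimensional solvable Lie superalgebra $\fg$. Subalgebras, ideals and modules are $\mathbb Z/2$-graded, and the words irreducible, prime and primitive refer to the graded notions. Modules may be of infinite dimension.

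For a solvable Lie algebra the orbit method describes the primitive spectrum completely. Twisted induction identifies it with the set of coadjoint orbits \cite{D}, and Mathieu \cite{M} proved that this identification is a homeomorphism.

Kac \cite{K} proposed extending the method to superalgebras. Sergeev \cite{S} showed that a twist is needed already in finite dimensions, and classified the finite dimensional irreducible modules. These correspond to the one-point orbits. Letzter \cite{Let} found a bijection between the primitive ideals of $U(\fg)$ and of $U(\fg_\ev)$ for completely solvable $\fg$. For nilpotent $\fg$, Bell and Musson \cite{BM} described the primitive quotients, and Herscovich \cite{H} constructed the bijection by means of polarizations. At the opposite extreme, Coulembier \cite{C} determined the inclusions between primitive ideals of basic classical superalgebras.

Here we determine the inclusions, and the whole Jacobson topology, for all solvable $\fg$. This is the super counterpart of Mathieu's theorem. The literal counterpart is false: neither the bijection nor its inverse need be continuous (\S 7). We assume neither that $\fg$ is completely solvable nor that it is algebraic.

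Mathieu's theorem is used for $\fg_\ev$ and is not reproved. In \S\S 3--4 we obtain the parametrization of ideals, together with the multiplicities that we need. The main part of the paper is \S\S 5--6. Its chief difficulty goes back to an observation of \cite{S}: a weight of $\fg_\od$ need not vanish on $[\fg_\od,\fg_\od]$. Hence a displacement by one weight can change the set of weights available for further displacements.

\section*{\S 1. Main result}

\ssec{1.1. Odd weights} Put $U=U(\fg)$, $U_0=U(\fg_\ev)$ and $X=\fg_\ev^*$. Elements of $X$ are extended by zero to $\fg_\od$. Let $L\subset X$ be the space of characters of $\fg_\ev$. Let $G\subset GL(\fg)$ be the smallest algebraic group whose Lie algebra contains $\ad\fg_\ev$. It is connected and solvable, and it fixes $L$ pointwise.

By the {\it weights} of a finite dimensional module over a solvable Lie algebra we mean the characters of its composition factors. Fix a full flag of $\fg_\ev$-submodules $0=V_0\subset\dots\subset V_n=\fg_\od$, and let $\alpha_i\in L$ be the weight of $V_i/V_{i-1}$. For $\lambda\in X$ let $f_\lambda$ be the form $\lambda([\,\cdot\,,\cdot\,])$ on $\fg_\od$, and define the multiset
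$$
\Delta(\lambda)=\{\alpha_i:\ V_i\cap\Ker f_\lambda\subset V_{i-1}\}.
$$
Its elements restrict to the weights of the stabilizer $\fg_\ev^\lambda$ on $\fg_\od/\Ker f_\lambda$. The function $\Delta$ takes finitely many values, and its level sets are constructible and $G$-stable.

Let $\cZ$ be the set of irreducible closed $G$-stable subsets of $X$. For $Z\in\cZ$ let $\Delta_Z$ be the value of $\Delta$ on a dense open subset of $Z$. Two multisets in $L$ are {\it congruent modulo a subspace} $B$ if their images in $L/B$ coincide after all zeros are deleted.

\ssec{1.2. The ideals $I(\lambda)$} A subalgebra $\fh$ is {\it subordinate} to $\lambda$ if $\lambda([\fh,\fh])=0$. Put $\theta_\fh=\half\str\ad_{\fg/\fh}$; this is a character of $\fh$. In \S 3 we construct, for each $\lambda\in X$, a subordinate subalgebra $\fp$ such that $\Ind_\fp^\fg(\lambda+\theta_\fp)$ has finite length and its composition factors are all isomorphic up to the change of parity $\Pi$. Let $I(\lambda)$ be their annihilator.

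\ssec{1.3. Main Theorem}

\begin{stmt}{Theorem}
{\em 1)} The ideal $I(\lambda)$ depends only on the orbit $G\lambda$, and $I:X/G\to\Prim U$ is a bijection. The formula
$$
P_Z=\bigcap\,\{I(\lambda):\ \lambda\in Z,\ \Delta(\lambda)=\Delta_Z\}
$$
gives a bijection from $\cZ$ onto the set of prime ideals of $U$, and $P_{\overline{G\lambda}}=I(\lambda)$.

{\em 2)} Let $Z,W\in\cZ$. Then $P_Z\subset P_W$ if and only if there are a subspace $B\subset L$ and elements $\beta_1,\dots,\beta_r\in L$, $r\ge0$, such that
$$
\begin{gathered}
\Delta_Z\equiv\Delta_W\sqcup\{\pm\beta_1,\dots,\pm\beta_r\}\pmod B,\\
W-\half(\beta_1+\dots+\beta_r)+B\subset Z.
\end{gathered}
$$

{\em 3)} Let $\Omega\subset X$ be a set on which $\Delta$ has a constant value $D$. Then $I(\mu)$ lies in the closure of $I(\Omega)$ if and only if there are a subspace $B\subset L$ and elements $\beta_1,\dots,\beta_r\in L$, $r\ge0$, such that
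$$
\begin{gathered}
D\equiv\Delta(\mu)\sqcup\{\pm\beta_1,\dots,\pm\beta_r\}\pmod B,\\
\mu-\half(\beta_1+\dots+\beta_r)+B\subset\overline{G\Omega}.
\end{gathered}
$$
\end{stmt}

Every subset of $X$ is a finite union of sets as in heading 3), so this heading determines the topology. For $\Omega=\{\lambda\}$ it decides when $I(\lambda)\subset I(\mu)$.

\begin{stmt}{1.4. Corollary}
{\em 1)} On each level set of $\Delta$ in $X/G$, the map $I$ is a homeomorphism onto its image. If $\fg_\ev$ acts nilpotently on $\fg_\od$, then $I$ is a homeomorphism.

{\em 2)} The ideal $I(\lambda)$ is maximal if and only if $G\lambda$ is closed.
\end{stmt}

\section*{\S 2. Prerequisites}

\ssec{2.1. General points} Let $\Lambda\subset L$ be the $\Qee$-span of the weights of $\fg_\ev$ on $\fg$. Subspaces of $\Lambda$ are always $\Qee$-subspaces. For $Z\in\cZ$ put
$$
B_Z=\{\chi\in\Lambda:\ Z+\chi=Z\}.
$$
A closed set stable under $\mathbb Z\chi$ is stable under $\Cee\chi$. So $B_Z$ is a subspace, and $Z$ is stable under its complex span. Write $B_\lambda$ for $B_{\overline{G\lambda}}$. Translations by $L$ commute with $G$, so $B_\lambda=\{\chi\in\Lambda:\lambda+\chi\in G\lambda\}$.

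For $\chi\in\Lambda$ consider three constructible $G$-invariant functions of $\lambda\in Z$: the value of $\Delta(\lambda+\chi)$, and the truth values of $\lambda+\chi\in Z$ and of $\lambda+\chi\in G\lambda$. Each has a largest dense open set on which it is constant. Call $\lambda$ {\it general} in $Z$ if it lies in all of these countably many open sets. For general $\lambda$:
\begin{itemize}
\item $\lambda+\chi$ is general in $Z+\chi$, and $\Delta(\lambda+\chi)=\Delta_{Z+\chi}$;
\item $\lambda+\chi\in Z$ only if $\chi\in B_Z$;
\item $B_\lambda$ is a subspace $A_Z\subset B_Z$ that does not depend on $\lambda$.
\end{itemize}
Translating $Z$ by $\Lambda$ changes neither $A_Z$ nor $B_Z$. Since $\Cee$ is uncountable, general points exist, and they are dense in any irreducible closed subset of $Z$ that contains one of them.

A {\it divisor} of $Z$ is an element $Y\in\cZ$ of codimension $1$ in $Z$.

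\begin{stmt}{2.2. Lemma}
{\em 1)} If $\chi\in\Lambda$ vanishes on $\fg_\ev^\lambda$, then $\chi\in B_\lambda$.

{\em 2)} If $W\subsetneq Z$ are in $\cZ$, then a nonzero $G$-semi-invariant $\varphi\in\Cee[Z]$ vanishes on $W$. Hence $W$ lies in a divisor of $Z$.

{\em 3)} If $Y$ is a divisor of $Z$, then $A_Z\subset B_Y$.
\end{stmt}

\begin{proof} 1) The annihilator of $\fg_\ev^\lambda$ is $\fg_\ev\cdot\lambda$. So the constant $G$-invariant vector field $\chi$ is tangent to $G\lambda$ everywhere, and preserves its closure.

2) Apply the Lie--Kolchin theorem to the ideal of $W$.

3) Take $\varphi$ vanishing on $Y$, and $\chi\in A_Z$. If $\lambda$ is general and $\varphi(\lambda)\ne0$, then $\varphi$ has no zeros on the line $\lambda+\Cee\chi\subset G\lambda$, so it is constant there. Thus $\Cee\chi$ preserves $\varphi$ and each component of its zero set.
\end{proof}

\ssec{2.3. Levels} Let $\fg=\fg^{(0)}\supset\dots\supset\fg^{(m)}=0$ be the derived series. Put
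$$
\Lambda_k=\{\chi\in\Lambda:\ \chi(\fg^{(k)})=0\},\qquad 0=\Lambda_0\subset\dots\subset\Lambda_m=\Lambda.
$$
We denote the images of $\Lambda_k$ in quotients of $\Lambda$ by the same symbol. For a multiset $D$ in $\Lambda$ and a subspace $B\subset\Lambda$, let $D^k[B]$ be the multiset of those images of elements of $D$ in $\Lambda/B$ that lie outside $\Lambda_k$. We omit $[B]$ when it is clear.

\begin{stmt}{Lemma}
Let $B\supset A_Z$. Then $\Delta_Z^k[B]$ is symmetric under $\alpha\mapsto-\alpha$, and $\Delta_{Z+\chi}^k[B]=\Delta_Z^k[B]$ for all $\chi\in\Lambda_{k+1}$.
\end{stmt}

\begin{proof} Take a general $\lambda\in Z$. Choose $x\in\fg_\ev^\lambda$ so that every element of $\Lambda$ vanishing at $x$ vanishes on $\fg_\ev^\lambda$. By Lemma 2.2, the value of an element of $\Lambda$ at $x$ determines it modulo $B$.

Let $E_a\subset\fg_\od$ be the generalized eigenspaces of $\ad x$. All the forms $f_{\lambda+\chi}$ are $x$-invariant. So the number of elements of $\Delta(\lambda+\chi)$ with value $a$ at $x$ is the rank of $f_{\lambda+\chi}$ on $E_a\times E_{-a}$. This gives the symmetry.

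The weights of $\fg/\fg^{(k)}$ lie in $\Lambda_k$. Hence, if $a=\alpha(x)$ with $\alpha\notin\Lambda_k+B$, then $E_{\pm a}\subset\fg^{(k)}$. Every $\chi\in\Lambda_{k+1}$ then vanishes on $[E_a,E_{-a}]$ and does not affect the rank.
\end{proof}

\ssec{2.4. Spinor characters} For a multiset $D=\{\pm\beta_1,\dots,\pm\beta_r\}$ in $\Lambda/B$ put
$$
S(D)=\prod_i\half(e^{\beta_i/2}+e^{-\beta_i/2})\in\Qee[\Lambda/B].
$$
For $B\supset A_Z$ put $S_Z=S(\Delta_Z^0[B])$. This is compatible with enlarging $B$.

\begin{stmt}{Lemma}
Let $Y\in\cZ$ and $\Gamma=\Lambda/(B_Y+\Lambda_k)$. The elements $e^\eta S_{Y+\eta}\in\Qee[\Gamma]$, $\eta\in\Gamma$, are well defined and linearly independent.
\end{stmt}

\begin{proof} They are well defined by Lemma 2.3. We show by induction on $j\ge k$ that the elements with $\eta$ in one coset of $\Lambda_j$ are independent. For $j=k$ there is a single nonzero element.

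In a relation on a coset of $\Lambda_{j+1}$, all terms have the same factor $S(\Delta^j_{Y+\eta})$. It can be cancelled, since $\Qee[\Gamma]$ is a domain. The remaining factors of $S_{Y+\eta}$ are supported in $\Lambda_j$, so the relation splits into relations on cosets of $\Lambda_j$.
\end{proof}

\ssec{2.5. The even part} We use the following results. For a polarization $\fq\subset\fg_\ev$ of $\lambda$ let
$$
N(\lambda,\fq)=\Ind_\fq^{\fg_\ev}(\lambda+\half\tr\ad_{\fg_\ev/\fq}).
$$
Its annihilator $J(\lambda)$ does not depend on $\fq$, and $J:X/G\to\Prim U_0$ is a bijection \cite[Ch.~6]{D}. This bijection is a homeomorphism \cite{M}. Every prime ideal of $U_0$ is completely prime and is an intersection of primitive ideals \cite[Ch.~3]{D}. Thus the prime ideals of $U_0$ are the ideals $J(Z)=\bigcap_{\lambda\in Z}J(\lambda)$ with $Z\in\cZ$, and $J(Z)\subset J(W)$ if and only if $W\subset Z$.

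For an ideal $\fa\subset U_0$ put $\cV(\fa)=\{\lambda:\fa\subset J(\lambda)\}$. Tensoring a module $N$ with $\chi\in L$ translates $\cV(\Ann N)$ by $\chi$.

Let $\Dim$ denote Gelfand--Kirillov dimension. By \cite{T}, the height of a prime $J\subset U_0$ is $\dim\fg_\ev-\Dim U_0/J$. By Lemma 2.2, the height of $J(Z)$ is the codimension of $Z$. Therefore $\Dim U_0/\fa=\dim\cV(\fa)$.

\ssec{2.6. Critical modules} For the standard facts in this subsection see \cite{KL}. Let $\fg_\ev\subset\fk\subset\fg$ be a subalgebra. Finitely generated $\fk$-modules are finitely generated over $U_0$. Those with $\Dim\le d$, taken modulo those with $\Dim<d$, form a category $\cC_d(\fk)$ in which every object has finite length. Induction, restriction and tensoring with finite dimensional modules act on these categories.

A module is {\it pure} if all its nonzero submodules have the same dimension $d$. It is then also pure over $\fg_\ev$. It is {\it critical} if, in addition, it is simple in $\cC_d(\fk)$.

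\smallskip
(a) {\it A simple object of $\cC_d(\fk)$ has a well defined annihilator, namely that of any critical representative, and this annihilator is prime.} It suffices to show that a nonzero submodule $M'$ of a critical module $M$ has the same annihilator as $M$. Write $\Ann M'=E\,U(\fk)$ with $E$ finite dimensional and $\ad\fg_\ev$-stable. Then $EM$ is a quotient of $E\otimes(M/M')$, so $EM=0$.

(b) {\it A prime ideal contains the annihilator of a pure module if and only if it contains the annihilator of one of its composition factors in $\cC_d$.} Indeed, a pure module has a finite filtration with critical quotients of dimension $d$.

(c) {\it If $P\subset U(\fk)$ is prime, then $U(\fk)/P$ is pure, $P$ is the annihilator of a critical module, and $\Dim U(\fk)/\fa<\Dim U(\fk)/P$ for every ideal $\fa\supsetneq P$.} Indeed, $U(\fk)/P$ is semiprime and noetherian, and its nonzero ideals contain regular elements by Goldie's theorem. This gives the first and last assertions. For the second, take any critical left ideal of $U(\fk)/P$.

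(d) {\it Gabber's maximality principle} \cite[Ch.~9]{KL}. {\it Let $T\subset T'$ be $U_0$-modules, with $T$ finitely generated and all nonzero finitely generated submodules of $T'$ of dimension $d$. Among the finitely generated submodules $T''\supset T$ of $T'$ with $\Dim T''/T\le d-2$ there is a largest one.}

\smallskip
For $M$ with $\Dim M\le d$ define the {\it cycle} $z_d(M)=\sum[Z]$. The sum is over the composition factors of $M$ in $\cC_d(\fg_\ev)$, and $J(Z)$ is the annihilator of the factor. We omit $d$ if $d=\Dim M$. The ring $\Qee[\Lambda]$ acts on rational cycles by $e^\chi[Z]=[Z+\chi]$.

\begin{stmt}{2.7. Lemma}
Let $V$ be a nontrivial finite dimensional irreducible module over a solvable superalgebra $\fh$. Then all weights of $V$ take the same nonzero value at some $x\in\fh_\ev$.
\end{stmt}

\begin{proof} We may assume $V$ faithful. Let $\fn$ be a nonzero abelian ideal. Each $x\in\fn_\ev$ is $\ad$-nilpotent, so its generalized eigenspaces are submodules and it has a single eigenvalue. If all these eigenvalues were zero, then $V^\fn$ would be a nonzero submodule, contrary to faithfulness.
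\end{proof}

The next lemma is a form of \cite[Lemmas 2.1 and 2.5]{S}.

\begin{stmt}{2.8. Lemma}
Let $\fk'\subset\fk$ be a subalgebra of codimension $(0,1)$, and let $\alpha$ be the weight of $\fk/\fk'$. Then $\alpha$ is a character of $\fk$. If $V$ is an irreducible $\fk'$-module, then the $\fk'$-composition factors of $\Ind V$ are $V$ and $\Pi V\otimes\alpha$. Either $\Ind V$ is irreducible, or $V$ extends to a $\fk$-module $M$ and the composition factors of $\Ind V$ are $M$ and $\Pi M\otimes\alpha$. The same holds for simple objects of $\cC_d$.
\end{stmt}

\begin{proof} The kernel of $\Ind\Cee\to\Cee$ is an odd line of weight $\alpha$, so $\alpha$ is a character. The second assertion follows from the PBW theorem. If $M$ is a proper irreducible quotient of $\Ind V$, then $V\to M$ is an isomorphism over $\fk'$, and $\Ind V\cong M\otimes\Ind\Cee$.
\end{proof}

\section*{\S 3. Construction of irreducible modules}

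\ssec{3.1. Chains} A {\it chain} for $\lambda\in X$ is a sequence of pairs $(\fg^i,\fz^i)$, $0\le i\le s$, beginning with $(\fg,0)$ and built by the following step. Choose an ideal $\fn\supset\fz^i$ of $\fg^i$ such that $\fn/\fz^i$ is irreducible, and put
$$
\fg^{i+1}=\{x\in\fg^i:\ \lambda([x,\fn])=0\},\qquad\fz^{i+1}=\fn\cap\fg^{i+1}.
$$
At each stage $\fz^i$ is an ideal of the subalgebra $\fg^i$, and $\lambda([\fg^i,\fz^i])=0$.

By solvability $[\fn,\fn]\subset\fz^i$, so $\lambda([\,\cdot\,,\cdot\,])$ is an invariant form on $\fn/\fz^i$. If it is nonzero, then $\fn/\fz^i$ is self-dual, hence trivial by Lemma 2.7. So there are two kinds of steps:
\begin{itemize}
\item {\it isotropic}: $\lambda([\fn,\fn])=0$ and $\fz^{i+1}=\fn$;
\item {\it Clifford}: $\fz^{i+1}=\fz^i$, and $\fg^i/\fg^{i+1}\cong\fn/\fz^i$ is a trivial odd line.
\end{itemize}
In both cases $\dim\fg^i/\fz^i$ decreases. So any chain can be prolonged to a {\it complete} one, for which $\fg^s=\fz^s$. We denote this last subalgebra by $\fp$. A chain for $\lambda$ is also a chain for every functional that agrees with $\lambda$ on $\fz^s$.

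Fix a complete chain. Let $\gamma_1,\dots,\gamma_r$, taken from among the $\alpha_i$, restrict to the weights of $\fp_\ev$ on $\fg_\od/\fp_\od$.

\begin{stmt}{3.2. Lemma}
The subalgebra $\fp_\ev$ is a polarization of $\lambda$ in $\fg_\ev$, and $\lambda+\fp_\ev^\perp\subset G\lambda$. Moreover, $\Delta(\lambda)\equiv\{\pm\gamma_1,\dots,\pm\gamma_r\}\pmod{B_\lambda}$.
\end{stmt}

\begin{proof} The space $\fg^{i+1}_\ev$ is the orthogonal of the isotropic subspace $\fn_\ev$ in $\fg^i_\ev$. So its maximal isotropic subspaces are maximal isotropic in $\fg^i_\ev$, and $\fp_\ev$ is a polarization.

Let $\mu$ agree with $\lambda$ on $\fg_\ev^{i+1}$. For $y\in\fn_\ev$ and $x\in\fg^i_\ev$ we have
\begin{equation}\label{exp}
\mu(e^{\ad y}x)=\mu(x)+\lambda([y,x]).
\end{equation}
Hence some conjugate of $\mu$ agrees with $\lambda$ on $\fg^i_\ev$. Descending induction gives $\lambda+\fp_\ev^\perp\subset G\lambda$.

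Let $Q^i$ be the quotient of $\fg^i_\od$ by the kernel of $f_\lambda$ on it. This is a module over $\fg_\ev^\lambda\subset\fp_\ev$, and $Q^s=0$. At an isotropic step, let $E$ be the image of $\fn_\od$ in $Q^i$. Then $Q^{i+1}=E^\perp/E$ and $E^*\cong Q^i/E^\perp\cong\fg^i_\od/\fg^{i+1}_\od$. At a Clifford step, $Q^i$ is the sum of $Q^{i+1}$ and a trivial line. So the two multisets have the same nonzero restrictions to $\fg^\lambda_\ev$, and Lemma 2.2 applies.
\end{proof}

\begin{stmt}{3.3. Proposition}
The module $F=\Ind_\fp^\fg(\lambda+\theta_\fp)$ has finite length, and its composition factors are isomorphic up to $\Pi$. Over $\fg_\ev$ its composition factors are the $2^r$ modules $N(\lambda+\half\sum\pm\gamma_j,\ \fp_\ev)$.
\end{stmt}

\begin{proof} Put $\lambda_i=\lambda+\theta_{\fg^i}$ and $F^i=\Ind_\fp^{\fg^i}(\lambda_s)$. We have $\lambda_{i+1}=\lambda_i$ on $\fz^{i+1}$, and $\lambda_i([\fg^i,\fz^i])=0$. By descending induction, $\fz^i$ acts on $F^i$ by $\lambda_i$. We prove the first assertion for $F^i$, also by descending induction. At a Clifford step it follows from Lemma 2.8 with $\alpha=0$.

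At an isotropic step we use Blattner's argument \cite{B}. Let $V$ be a composition factor of $F^{i+1}$. The PBW filtration of $\Ind V$ has quotients $\mathrm{Sym}^j(\fg^i/\fg^{i+1})\otimes V$. For $y\in\fn$ the operator $y-\lambda_i(y)$ lowers the filtration by one. On the quotients it acts as the constant superderivation given by $x\mapsto\lambda([y,x])$. These functionals span $(\fg^i/\fg^{i+1})^*$. Hence every nonzero submodule meets $V$, and $\Ind V$ is irreducible.

Now filter $F$ by the number of odd factors. The quotients are induced from the $\fp_\ev$-modules $\bigwedge^j(\fg_\od/\fp_\od)\otimes(\lambda+\theta_\fp)$. Refining this filtration gives the listed modules. They are irreducible by the preceding argument, applied to the even parts of the chain.
\end{proof}

Let $M(\lambda)$ be a composition factor of $F$, so that $I(\lambda)=\Ann M(\lambda)$. Its length over $\fg_\ev$ is at most $2^n$. With $Z=\overline{G\lambda}$, Lemma 3.2 gives:
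\begin{equation}\label{cycle}
z(M(\lambda))\ \text{ is a positive multiple of }\ S_Z[Z].
\end{equation}

\section*{\S 4. Classification of prime ideals}

We say that a critical module $M$ has {\it centre} $Z$ if $z(M)=\sigma[Z]$, where $\sigma\in\Qee[\Lambda/B_Z]$ is invariant under $e^\chi\mapsto e^{-\chi}$. By 2.6(b), the translates of $Z$ that occur in $z(M)$ are then the components of $\cV(U_0\cap\Ann M)$. A finite nonempty subset of a $\Qee$-vector space has at most one centre of symmetry. So $Z$ is determined by $\Ann M$. Also, the quotient by $\Ann M$ has dimension $\dim Z$.

\begin{stmt}{4.1. Proposition}
Every critical $\fg$-module has a centre, and every $Z\in\cZ$ occurs. Critical modules with the same centre have the same annihilator and proportional cycles.
\end{stmt}

\begin{proof} We prove this for $\fk=\fg_\ev+V_i$ by induction on $i$. For $i=0$ it follows from 2.5. Let $\fk'=\fg_\ev+V_{i-1}$ and $\alpha=\alpha_i$. Every simple object of $\cC_d(\fk)$ is a quotient of $\Ind V$ for some critical $\fk'$-module $V$.

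Let $V$ have centre $Z$. If $\Ind V$ is simple, its cycle is $(1+e^\alpha)z(V)$ and its centre is $Z+\alpha/2$. Otherwise its two factors have cycles $z(V)$ and $e^\alpha z(V)$, and centres $Z$ and $Z+\alpha$. So centres exist.

The ideal $\fa_Z=\Ann\Ind V$ is the largest two-sided ideal in $U(\fk)\Ann V$, so it depends only on $Z$. The module $\Ind V$ is pure. By 2.6(b),(c), the primes minimal over $\fa_Z$ are the annihilators of its factors. There are two cases.

\underline{i) $\alpha\in B_Z$}. For $t\in\Cee$ the module $V\otimes t\alpha$ has centre $Z$. Hence $\fa_Z$ is stable under the automorphisms $x\mapsto x+t\alpha(x)$ of $U(\fk)$. They form a divisible group, so they fix each prime minimal over $\fa_Z$. By Lemma 2.8 there is then only one such prime. It is the annihilator of every simple object with centre $Z$, and the cycles of these objects are proportional to $z(V)$.

\underline{ii) $\alpha\notin B_Z$}. Now $\Ind V$ is simple if and only if $\fa_Z$ is prime. This condition does not depend on $V$, and by twisting it is the same for all $Z+t\alpha$. If it holds, the simple objects with centre $Z$ are those induced from centre $Z-\alpha/2$, and their annihilator is $\fa_{Z-\alpha/2}$. If it fails, they are the extensions of the objects $V$ with centre $Z$. Their annihilator is then the one prime minimal over $\fa_Z$ that has centre $Z$.
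\end{proof}

Until 6.4 we take $P_Z$ to mean the annihilator of the critical modules with centre $Z$. By 2.6(c), $Z\mapsto P_Z$ is a bijection onto the set of prime ideals of $U$.

\begin{stmt}{4.2. Corollary}
$I(\lambda)=P_{\overline{G\lambda}}$, and every primitive ideal has this form.
\end{stmt}

\begin{proof} The equality follows from \eqref{cycle}. An irreducible $\fg$-module $M$ is finitely generated over $U_0$, so it has an irreducible $\fg_\ev$-quotient $N$. Thus $M$ embeds in $\Coind N$, which has a finite $\fg_\ev$-filtration with quotients $N\otimes\chi$, $\chi\in\Lambda$. So $z(M)$ consists of orbit closures, and the centre of $M$ is an orbit closure.
\end{proof}

\ssec{4.3. Families} Fix $Z$, and put $P=P_Z$ and $d=\dim Z$. A {\it family} for $P$ is a nonzero $(U/P,U_0)$-bimodule $T$ such that:
\begin{itemize}
\item $T$ is finitely generated on the left;
\item the adjoint action of $\fg_\ev$ on $T$ is locally finite, with weights in $\Lambda$;
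\item $T$ is a torsion-free right module over $R=U_0/J(Z')$, for some $Z'\in\cZ$ of dimension $d$.
\end{itemize}

By Lie's theorem, $T$ has a finite filtration by $U_0$-subbimodules with quotients $v_iR$, where $v_i$ is an eigenvector of the adjoint action. As a left module, $v_iR\cong(R/\fb_i)\otimes\chi_i$, where $\fb_i$ is a two-sided ideal and $\chi_i$ is the weight of $v_i$. Put
$$
\tau_T=\sum_{\fb_i=0}e^{\chi_i},\qquad\text{so that}\qquad z_d(T)=\tau_T[Z'].
$$
The largest left submodule of $T$ of dimension less than $d$ is a subbimodule. It contains no eigenvector $v$, since $\Dim vR=d$. So it is zero, and $T$ is pure.

\begin{stmt}{Lemma}
The bimodule $U/P$ has a finite filtration whose quotients are families.
\end{stmt}

\begin{proof} Let $E\ne0$ be a quotient bimodule of $U/P$ that is pure of dimension $d$. A maximal right annihilator of a nonzero subbimodule of $E$ is a prime ideal $J(Z')$. Put $T=\{t\in E:tJ(Z')=0\}$.

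The right torsion of $T$ over $R$ is a subbimodule, finitely generated on the left. So it is killed by a single nonzero element of $R$, and it vanishes by maximality. For an eigenvector $v\in T$ we get $\dim Z'=\Dim vR=d$. Thus $T$ is a family.

Right multiplication by generators of $J(Z')$ embeds $E/T$ in a finite sum of copies of $E$. Hence $E/T$ is pure or zero, and we continue.
\end{proof}

The next statement computes multiplicities of the kind that occur in the additivity principle of Joseph and Small \cite{JS}.

\begin{stmt}{4.4. Proposition}
For a family $T$ we have
$$
\tau_T=\sum_\eta c_\eta e^\eta S_Z\quad\text{in }\Qee[\Lambda/A_Z],
$$
where the sum is finite, $c_\eta>0$ and $Z'+\eta=Z$. The cycle of any critical module with centre $Z$ is a positive multiple of $S_Z[Z]$.
\end{stmt}

\begin{proof} Let $Z''\in\cZ$ have dimension $d$. Suppose that $P\subset I(\mu)$ for a dense set of general points $\mu\in Z''$. We claim that $Z''=Z$. Let $\fa$ be the intersection of these ideals $I(\mu)$, and let $\nu$ run over the support of $S_{Z''}$. By \eqref{cycle} and the bound on the length of $M(\mu)$, the ideal $\fa\cap U_0$ lies between $\bigcap_\nu J(Z''+\nu)$ and its $2^n$-th power. So $\Dim U/\fa=d$, and $\fa=P$ by 2.6(c). The components of $\cV(P\cap U_0)$ are then symmetric about $Z''$, which proves the claim.

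Choose a nonzero eigenvector $u\in R$ lying in all the nonzero $\fb_i$. By the claim, there is a general $\lambda\in Z'$ such that $u\notin J(\lambda)$, and such that $P\not\subset I(\lambda+\eta)$ for all $\eta\in\Lambda$ with $Z'+\eta\ne Z$.

Let $N$ be irreducible with annihilator $J(\lambda)$. The normal element $u$ acts bijectively on $N$. Inverting $u$ kills the quotients $v_iR$ with $\fb_i\neq0$, and the other quotients are free on the right. Hence the $\fg_\ev$-composition factors of $T\otimes_RN$ are the modules $N\otimes\chi_i$ with $\fb_i=0$.

The $\fg$-composition factors of $T\otimes_RN$ are killed by $P$. So their annihilators are of the form $I(\lambda+\eta)$ with $Z'+\eta=Z$. Since $B_\lambda=A_Z$, comparing cycles by means of \eqref{cycle} and 4.1 gives the formula.

It follows that $z_d(T)$ is proportional to $S_Z[Z]$. By 2.6(c), all composition factors of $T$ in $\cC_d(\fg)$ have annihilator $P$. This gives the last assertion.
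\end{proof}

\section*{\S 5. Degeneration of odd weights}

In this section we expand $S_Z[Y]$, for a divisor $Y$ of $Z$, in the cycles $S_W[W]$. The argument is purely geometric.

\ssec{5.1. Admissible shifts} Let $Z,W\in\cZ$, and let $B\supset A_Z+A_W$ be a subspace of $\Lambda$. Call $\nu\in\Lambda$ {\it $k$-admissible} for $(Z,W,B)$ if there are $\beta_i\in\Lambda/B$ with
$$
\Delta_Z^k[B]=\Delta^k_{W+\nu}[B]\sqcup\{\pm\beta_i\},\qquad\nu\equiv\half\sum\beta_i\pmod{B+\Lambda_k}.
$$
Every $\nu$ is $m$-admissible. We shall need the following property of the triple $(Z,W,B)$:
\begin{itemize}
\item[(R1)] for all $k<m$, if $\nu$ is $(k+1)$-admissible, then $\Delta^k_{W+\nu}[B]\subset\Delta^k_Z[B]$.
\end{itemize}

\ssec{5.2. Subordinate subalgebras} Let $Y\in\cZ$ and $B=B_Y$. Let $\lambda$ be general in $Y$, and let $\fh$ be subordinate to $\lambda$, with $\lambda+\fh_\ev^\perp\subset Y$. Every element of $\Lambda$ vanishing on $\fh_\ev$ then lies in $B$. So the weights of $\fh_\ev$ on $\fg_\od/\fh_\od$ define classes $\gamma_j\in\Lambda/B$. Let $D(\fh)$ be the multiset $\{\pm\gamma_j\}$ with zeros deleted.

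\begin{stmt}{Lemma}
In $\Qee[\Lambda/B]$ there is a finite expansion
$$
S(D(\fh))=\sum c_\eta e^\eta S_{Y+\eta},\qquad c_\eta>0,
$$
in which each $\eta$ has the form $\half\sum\beta_i$ with $D(\fh)=\Delta^0_{Y+\eta}\sqcup\{\pm\beta_i\}$.
\end{stmt}

\begin{proof} Suppose that we are also given a chain for $\lambda$ with $\fz^s\subset\fh\subset\fg^s$. At the start it is the chain with $s=0$. We use induction on $\dim\fg^s/\fz^s$, for all translates of $Y$ at once. If the chain is complete, then $D(\fh)=\Delta_Y^0$ by Lemma 3.2.

Otherwise choose an ideal $\fn$ of $\fg^s$ as in 3.1. We may replace $\lambda$ by any point of $\lambda+\fh_\ev^\perp$ that is general in $Y$, since this preserves all the hypotheses. So we may assume that the rank of the pairing $\lambda([\,\cdot\,,\cdot\,])$ on $\fh_\ev\times\fn_\ev$ is the largest one attained on $\lambda+\fh_\ev^\perp$. Prolong the chain by $\fn$, and put
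$$
\fl=\fh\cap\fg^{s+1},\qquad\fh'=\fl+\fz^{s+1}.
$$
The subalgebra $\fh'$ is subordinate to $\lambda$. At a Clifford step $\fh'_\ev=\fh_\ev$ and $D(\fh')=D(\fh)$, so the induction applies. Assume from now on that the step is isotropic.

Let $\mu\in X$ agree with $\lambda$ on $\fl_\ev$ and on $[\fg^s_\ev,\fn_\ev]$. Formula \eqref{exp} holds for $\mu$. The functionals $\lambda([y,\cdot\,])$, $y\in\fn_\ev$, fill the annihilator of $\fl_\ev$ in $\fh_\ev^*$. So some conjugate of $\mu$ lies in $\lambda+\fh_\ev^\perp$, and $\mu\in Y$. This has two consequences:
\begin{equation}\label{two}
\lambda+(\fh'_\ev)^\perp\subset Y,\qquad\Lambda\cap\fl_\ev^\perp\subset B.
\end{equation}

Put $\fn'=\{y\in\fn:\lambda([\fh,y])=0\}$ and $E=\fn'/(\fh\cap\fn)$. These are $\fl$-modules, and $\fn/\fn'$ is dual to $\fh/\fl$. As $\fl$-modules:
\begin{itemize}
\item $\fg/\fh$ has a filtration with quotients $E$, $(\fh/\fl)^*$ and $\fg/(\fh+\fn)$;
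\item $\fg/\fh'$ has a filtration with quotients $\fh/\fl$ and $\fg/(\fh+\fn)$.
\end{itemize}
Choose $\delta_1,\dots,\delta_q\in\Lambda$ restricting to the weights of $\fl_\ev$ on $E_\od$. Since $E$ is a subquotient of $\fn/\fz^s$, we can choose them so that they restrict to weights of $\fg^s_\ev$ on $\fn/\fz^s$. They then vanish on $\fn$. By \eqref{two},
\begin{equation}\label{split}
D(\fh)\equiv D(\fh')\sqcup\{\pm\delta_1,\dots,\pm\delta_q\}\pmod B.
\end{equation}

The key point is that the $\delta_j$ are characters of $\fh'$. The two kernels of the pairing on $\fh_\ev\times\fn_\ev$ are $\fl_\ev$ and $\fn'_\ev$. Since its rank is maximal, every element of $\fh_\ev^\perp$ vanishes on $[\fl_\ev,\fn'_\ev]$. Thus $\fl_\ev$ acts trivially on $E_\ev$. By Lemma 2.7, each composition factor of the $\fl$-module $E$ is trivial or purely odd. In both cases it is one-dimensional. So the $\delta_j$ vanish on $[\fl,\fl]$, and hence on $[\fh',\fh']\subset[\fl,\fl]+\fn$.

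Let $\varepsilon$ run over the $2^q$ sums $\half\sum\pm\delta_j$. The prolonged chain is a chain for $\lambda+\varepsilon$, and $\fh'$ is subordinate to $\lambda+\varepsilon$. By \eqref{two}, the induction hypothesis applies to $Y+\varepsilon$, $\lambda+\varepsilon$ and $\fh'$. By \eqref{split},
$$
S(D(\fh))=2^{-q}\sum_\varepsilon e^\varepsilon S(D(\fh')).
$$
In the term indexed by $\varepsilon$, substitute the expansion of $S(D(\fh'))$ obtained for $Y+\varepsilon$.
\end{proof}

\begin{stmt}{5.3. Proposition}
Let $Y$ be either $Z$ or a divisor of $Z$. Then $(Z,Y,B_Y)$ satisfies {\em (R1)}. In $\Qee[\Lambda/B_Y]$ we have
\begin{equation}\label{expansion}
S_Z=\sum c_\eta e^\eta S_{Y+\eta},\qquad c_\eta>0,
\end{equation}
where the sum runs over all $0$-admissible classes $\eta$.
\end{stmt}

\begin{proof} First we obtain \eqref{expansion} with the sum over {\it some} set $H$ of $0$-admissible classes. For $Y=Z$ take $H=\{0\}$.

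Let $Y$ be a divisor, and let $\varphi\in\Cee[Z]$ be a nonzero semi-invariant vanishing on $Y$. For each general $\lambda\in Z$ with $\varphi(\lambda)\ne0$ choose a complete chain. On a dense set of such $\lambda$, the dimension of $\fp$ and the list $\gamma_1,\dots,\gamma_r$ of 3.1 are the same. By Lemma 3.2, $\Delta_Z\equiv\{\pm\gamma_j\}$ modulo $A_Z\subset B_Y$.

Consider the pairs $(\lambda,\fh)$, with $\lambda\in Z$ and $\fh$ a subalgebra of this dimension, such that:
\begin{itemize}
\item $\fh$ is subordinate to $\lambda$;
\item $\lambda+\fh_\ev^\perp$ lies in $Z$, and $\varphi$ is constant on it;
\item each $x\in\fh_\ev$ has characteristic polynomial $\prod(t-\gamma_j(x))$ on $\fg_\od/\fh_\od$.
\end{itemize}
They form a closed subset of the product of $Z$ with two Grassmannians. It contains the chosen pairs $(\lambda,\fp)$, because $\varphi$ has no zeros on the affine space $\lambda+\fp_\ev^\perp\subset G\lambda$. So it projects onto $Z$.

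Take such a pair with $\lambda$ general in $Y$ and on no other component of $\{\varphi=0\}$. Then $\lambda+\fh_\ev^\perp\subset Y$ and $D(\fh)=\Delta^0_Z[B_Y]$. Lemma 5.2 now provides $H$.

\smallskip
It remains to prove the following assertion, by descending induction on $k$:
\begin{itemize}
\item[$(*_k)$] every $k$-admissible class is congruent modulo $\Lambda_k$ to an element of $H$.
\end{itemize}
Indeed, $(*_0)$ says that $H$ contains all $0$-admissible classes. Also, by Lemma 2.3, $(*_{k+1})$ implies (R1) for the index $k$.

The assertion $(*_m)$ is clear. Assume $(*_j)$ for all $j>k$. For a multiset $\beta$ in $\Lambda/B_Y$ let $\eta(\beta)$ be half of its sum. Let $\Phi_j$ be the set of all $\beta$ with $\Delta^j_Z=\Delta^j_{Y+\eta(\beta)}\sqcup\{\pm\beta\}$. We claim that, for $j\ge k$,
\begin{equation}\label{level}
S(\Delta^j_Z)=\sum_{\beta\in\Phi_j}b_\beta\, e^{\eta(\beta)}S(\Delta^j_{Y+\eta(\beta)}),\qquad b_\beta>0.
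\end{equation}

This is trivial for $j=m$. Suppose that it holds for $j+1$, and let $\beta\in\Phi_{j+1}$. By (R1) for the index $j$,
$$
\Delta^j_Z=\Delta^j_{Y+\eta(\beta)}\sqcup\{\pm\beta\}\sqcup\{\pm\gamma\},
$$
where the members of $\gamma$ lie in $\Lambda_{j+1}$. By Lemma 2.3, adjoining them to $\beta$ with arbitrary signs does not change $\Delta^j_{Y+\eta(\beta)}$. So we get elements of $\Phi_j$, and by the same lemma all elements of $\Phi_j$ arise in this way. Multiply the formula for $j+1$ by $S(\Delta^j_Z\setminus\Delta^{j+1}_Z)$, and expand $S(\{\pm\gamma\})$ in each term. This gives \eqref{level}.

Now project \eqref{level} for $j=k$, and the expansion over $H$, to $\Qee[\Lambda/(B_Y+\Lambda_k)]$. The left sides become equal. By Lemma 2.4, the same classes occur on the right sides. Every $k$-admissible class is congruent modulo $\Lambda_k$ to $\eta(\beta)$ for some $\beta\in\Phi_k$. This proves $(*_k)$.
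\end{proof}

\section*{\S 6. Proof of Main Theorem}

Call $W$ a {\it successor} of $Z$ if $W=Y+\eta$, where $Y$ is a divisor of $Z$ and $\eta$ is $0$-admissible for $(Z,Y,B_Y)$. The use of 2.6(d) below is modelled on Gabber's proof of catenarity, which Lenagan \cite{Len} extended to superalgebras.

\begin{stmt}{6.1. Proposition}
{\em 1)} If $W$ is a successor of $Z$, then $P_Z\subset P_W$.

{\em 2)} Every prime $P'\supsetneq P_Z$ contains $P_W$ for some successor $W$ of $Z$.
\end{stmt}

\begin{proof} Keep the notation of 4.3. Let $T$ be a family, and let $u\in R$ be a nonzero eigenvector of the adjoint action. Then $Ru$ is a two-sided ideal. The cycle $z_{d-1}(R/Ru)$ is a combination, with positive coefficients, of exactly those divisors $Y'$ of $Z'$ for which $u\in J(Y')$.

Right multiplication by $u$ is an injective endomorphism of the left module $T$, and it preserves the filtration of 4.3. A quotient with $\fb_i\ne0$ has finite length in $\cC_{d-1}(\fg_\ev)$, so the kernel and cokernel of $u$ on it have equal cycles. The snake lemma therefore gives
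$$
z_{d-1}(T/Tu)=\tau_T\cdot z_{d-1}(R/Ru).
$$
Since $A_Z=A_{Z'}\subset B_{Y'}$, we may substitute the formula of 4.4. We obtain
\begin{equation}\label{special}
z_{d-1}(T/Tu)=\sum_Yn_Y\,S_Z[Y],\qquad n_Y\ge0,
\end{equation}
where $Y$ runs over divisors of $Z$. Any prescribed $n_Y$ can be made positive: take $u\in J(Y-\eta)$, with $\eta$ one of the classes in 4.4.

By 5.3, the cycle \eqref{special} is a positive combination of the cycles $S_W[W]$, where $W$ runs over the successors that come from divisors with $n_Y>0$. By Lemma 2.4, the cycles $S_W[W]$, $W\in\cZ$, are linearly independent. By 4.4, the ideals $P_W$ for these successors are thus exactly the annihilators of the composition factors of $T/Tu$ in $\cC_{d-1}(\fg)$. They contain $P_Z$, which proves 1).

\smallskip
To prove 2), take a filtration of $U/P_Z$ by families, and consider its image in $U/P'$. The product of the left annihilators of the successive quotients of the image lies in $P'$. So some family $T$ has a quotient whose left annihilator lies in $P'$, and which is killed on the right by $P'\cap U_0$. Since $\Dim U/P'<d$, the image of $P'\cap U_0$ in $R$ is nonzero. Take the eigenvector $u$ in this image. Then $\Ann(T/Tu)\subset P'$.

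Let $\widetilde T$ be the sum of all finitely generated left submodules $T''\supset T$ of $\bigcup_jTu^{-j}$ with $\Dim T''/T\le d-2$. It is finitely generated by 2.6(d), and it is stable under $R$. So $\widetilde T$ is a family. By maximality, $\widetilde T/\widetilde Tu\cong\widetilde Tu^{-1}/\widetilde T$ is zero or pure of dimension $d-1$.

Let $\fa$ be its annihilator. For large $j$ we have $\fa^j\widetilde T\subset\widetilde Tu^j\subset Tu$. Hence $\fa^j\subset P'$, and so $\fa\subset P'$. By 2.6(b), $P'$ contains the annihilator of a composition factor of $\widetilde T/\widetilde Tu$. By the first part of the proof, this annihilator is $P_W$ for a successor $W$.
\end{proof}

To iterate 6.1, call a triple $(Z,W,B)$ {\it regular} if all its translates $(Z+\chi,W+\chi,B)$, $\chi\in\Lambda$, satisfy (R1) and
\begin{itemize}
\item[(R2)] if $\nu$ is $0$-admissible, then $P_Z\subset P_{W+\nu}$.
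\end{itemize}
By 5.3 and 6.1, $(Z,Y,B_Y)$ is regular if $Y$ is a divisor of $Z$. The triple $(Z,Z,B_Z)$ is also regular, because the proof of 5.3 shows that $0$ is its only $0$-admissible class.

\begin{stmt}{6.2. Lemma}
If $(Z,Y,B_Y)$ and $(Y,W,C)$ are regular, then so is $(Z,W,B_Y+C)$.
\end{stmt}

\begin{proof} Put $B=B_Y+C$. The hypotheses are invariant under translation, so it suffices to check (R1) and (R2) for $(Z,W,B)$ itself. Let $\nu$ be $l$-admissible, with elements $\beta_i$ as in 5.1.

For $k=m,m-1,\dots,l$ we construct $\eta\in\Lambda$ and lists $\gamma$ in $\Lambda/B_Y$ and $\delta$ in $\Lambda/C$ such that
\begin{equation}\label{stage}
\begin{gathered}
\Delta_Z^k[B_Y]=\Delta^k_{Y+\eta}[B_Y]\sqcup\{\pm\gamma\},\qquad\eta\equiv\half\sum\gamma\pmod{B_Y},\\
\Delta^k_{Y+\eta}[C]=\Delta^k_{W+\nu}[C]\sqcup\{\pm\delta\}.
\end{gathered}
\end{equation}
We start with $\eta=0$ and empty lists, and the lists only grow. The sign of each new member is chosen as follows. If its image in $\Lambda/B$ is $\pm\beta_i$ for an index $i$ not yet used, we make the image equal to $\beta_i$ and mark $i$ as used. Otherwise the sign is arbitrary.

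Suppose that \eqref{stage} holds for some $k\ge l$. Reduce it modulo $B$. The images of $\gamma$ and $\delta$ that lie outside $\Lambda_k$ coincide, up to signs and with multiplicities, with the $\beta_i$ that lie outside $\Lambda_k$. So an unused index was available for each of these members, and the signs coincide too. Consequently,
$$
\nu\equiv\half\sum\gamma+\half\sum\delta\pmod{B_Y+C+\Lambda_k}.
$$
Change $\eta$ by an element of $B_Y$ so that $\nu-\eta\equiv\half\sum\delta$ modulo $C+\Lambda_k$. This does not change $Y+\eta$. Now $\eta$ is $k$-admissible for $(Z,Y,B_Y)$, and $\nu-\eta$ is $k$-admissible for $(Y+\eta,W+\eta,C)$.

If $k=l=0$, we get $P_Z\subset P_{Y+\eta}\subset P_{W+\nu}$, which is (R2). If $k>0$, then (R1) for the two triples gives
$$
\Delta^{k-1}_{Y+\eta}[B_Y]\subset\Delta^{k-1}_Z[B_Y],\qquad\Delta^{k-1}_{W+\nu}[C]\subset\Delta^{k-1}_{Y+\eta}[C].
$$
For $k=l$, reduction modulo $B$ yields (R1).

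For $k>l$, the two complements consist of $\{\pm\gamma\}$ and $\{\pm\delta\}$ together with some new pairs lying in $\Lambda_k$. Adjoin one member of each new pair to the corresponding list, following the sign rule. Add to $\eta$ half the sum of the new members of $\gamma$, lifted to $\Lambda_k$. By Lemma 2.3 this changes $\Delta^{k-1}_{Y+\eta}$ neither modulo $B_Y$ nor modulo $C$. So \eqref{stage} holds for $k-1$.
\end{proof}

\ssec{6.3. Proof of heading 2) of Theorem} Let $P_Z\subset P_W$. We use induction on $\dim Z$. If $Z=W$, take $B=0$ and $r=0$. Otherwise, by 6.1, $P_{Y+\eta}\subset P_W$ for some successor $Y+\eta$ of $Z$. By induction there are a subspace $B'$ and a list $\beta'$ for the pair $Y+\eta$, $W$. Put $B=B'+\Cee B_Y$, and adjoin to $\beta'$ the list that makes $\eta$ admissible. The required congruence holds, and $W-\half\sum\beta_i+B\subset Y\subset Z$.

Conversely, let $B$ and the $\beta_i$ be given. Discard those $\beta_i$ that lie in $B$, and replace each of the others by a congruent element of $\Delta_Z$. Then $\nu=\half\sum\beta_i$ lies in $\Lambda$, and the congruence holds modulo $B\cap\Lambda$.

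Put $W'=W-\nu$. The set $Z^*=\overline{W'+B}$ belongs to $\cZ$, and $W'\subset Z^*\subset Z$. By Lemma 2.2 there is a sequence
$$
Z=Z_0\supset Z_1\supset\dots\supset Z_p=W'
$$
that passes through $Z^*$, in which each term is a divisor of the preceding one. Put $C=\sum_{j=0}^pB_{Z_j}$. Start from the triple $(W',W',B_{W'})$, and apply Lemma 6.2 with the triples $(Z_{j-1},Z_j,B_{Z_j})$ for $j=p,\dots,1$, and finally with $(Z,Z,B_Z)$. This shows that $(Z,W',C)$ is regular.

Since $C\supset B_{Z^*}\supset B\cap\Lambda$, the element $\nu$ is $0$-admissible for this triple. Hence $P_Z\subset P_{W'+\nu}=P_W$. \qed

\ssec{6.4. Proof of headings 1) and 3) of Theorem} Let $\Omega'$ be a dense subset of $Z\in\cZ$ on which $\Delta=\Delta_Z$, and let $\fa=\bigcap_{\lambda\in\Omega'}I(\lambda)$. Heading 2), with $B=0$ and $r=0$, gives $P_Z\subset\fa$. By 3.3, for each $\lambda\in\Omega'$ the set $\cV(\fa\cap U_0)$ contains a point $\lambda+\nu$, with $\nu$ in a fixed finite set. So $\Dim U/\fa\ge\dim Z$, and $\fa=P_Z$ by 2.6(c). Together with 4.1 and 4.2, this proves heading 1).

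In heading 3), let $Z_1,\dots,Z_p$ be the components of $\overline{G\Omega}$. Then $\Delta_{Z_j}=D$, and the preceding paragraph gives $\bigcap_{\lambda\in\Omega}I(\lambda)=\bigcap_jP_{Z_j}$. The ideal $I(\mu)$ contains this intersection if and only if it contains some $P_{Z_j}$. An affine subspace lies in $\overline{G\Omega}$ if and only if it lies in some $Z_j$. It remains to apply heading 2) with $W=\overline{G\mu}$. \qed

\ssec{6.5. Proof of Corollary 1.4} 1) In both situations, the congruence in heading 3) forces all $\beta_i$ to lie in $B$. The criterion then reduces to $\mu\in\overline{G\Omega}$.

2) If $G\lambda$ is closed, it has no divisors, and $I(\lambda)$ is maximal by 6.1. Otherwise $\overline{G\lambda}$ has a divisor by 2.2, and a successor by 5.3. By 6.1 the ideal $I(\lambda)$ is then not maximal. \qed

\section*{\S 7. An example}

Let $n_1,\dots,n_r$ be positive integers, $r\ge1$. Take $\fg_\ev=\Span(t,h,c)$ and $\fg_\od=\Span(x_i,y_i:1\le i\le r)$, with nonzero brackets
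$$
\begin{gathered}
{}[x_i,y_i]=c,\qquad[h,x_i]=n_ix_i,\qquad[h,y_i]=-n_iy_i,\\
[t,x_i]=x_i,\qquad[t,y_i]=y_i,\qquad[t,c]=2c.
\end{gathered}
$$
Here $L=\Span(t^*,h^*)$. Let $\lambda(c)\ne0$ and $\mu\in L$. Then $\overline{G\lambda}$ is the plane $h=\lambda(h)$, and
$$
\Delta(\lambda)=\{t^*\pm n_ih^*\},\qquad\Delta(\mu)=\emptyset.
$$
In heading 3), the inclusion forces $B\subset\Cee t^*$ and the congruence forces $t^*\in B$. Therefore
$$
I(\lambda)\subset I(\mu)\iff\mu(h)-\lambda(h)=\half(\pm n_1\pm\dots\pm n_r)\ \text{ for some signs.}
$$

The shifts can also be seen directly. After $c$ is inverted, the elements $u_i=(x_iy_i-y_ix_i)c^{-1}$ commute, their squares equal $1$, and $h-\half\sum n_iu_i$ is central.

The boundary of $G\lambda$ is the single line $c=0$, $h=\lambda(h)$. For $r=1$, the boundary of $I(\lambda)$ in $\Prim U$ consists of two other lines, parallel to this one. So neither $I$ nor its inverse is continuous. For general $r$, the boundary of the orbit survives in the closure of $I(\lambda)$ exactly when $n_1,\dots,n_r$ can be split into two parts with equal sums.

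\end{document}
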